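\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\nat{\mathbb N}
\newcommand\Sob{\mathcal S}
\newcommand\dc{\mathord{\downarrow}}
\newcommand\uc{\mathord{\uparrow}}

\title{Completions of Data Types by Arden's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Forward analysis of well-structured transition systems needs finite
  descriptions of downward-closed sets. Finkel and Goubault-Larrecq
  showed that ideals are the least domain providing such descriptions,
  and computed the ideals of all data types built from numbers, finite
  sets, tuples, sums, words and multisets. We give a short,
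  self-contained proof. The difficult case, words, is reduced to the
  easy case, pairs: splitting off the first letter yields one linear
  equation, whose solution is the required regular expression.
\end{abstract}

\section{Introduction}

A forward analysis of a well-structured transition system manipulates
downward-closed subsets of a well quasi-ordered set (wqo). To write
these down one needs limit elements, such as the vectors with
$\omega$-entries used for Petri nets. Finkel and Goubault-Larrecq
\cite{FG09} determined what the limits have to be. The ideals of a wqo,
which are the points of its sobrification, form its least weak adequate
domain of limits \cite[Theorem~3.4]{FG09}. For a whole hierarchy of data
types, these ideals can be computed compositionally and compared
effectively \cite[Theorem~5.3]{FG09}.

We prove both statements in full. The first has by now a standard proof
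of a few lines, which we recall and do not claim to improve. The work
lies in the second, and within it, in finding the ideals of the set
$X^*$ of words over an arbitrary wqo $X$. Our contribution is to deduce
this from the case of Cartesian products. If $L$ is an ideal of $X^*$,
then $\{(x,w) \mid xw \in L\}$ is a finite union of rectangles
$C_i \times L_i$, and each $L_i$ is included in $L$. The rectangles with
$L_i = L$ produce a Kleene star. The others are handled by induction.

\paragraph{\em Related Work.}
The ideals of $X^*$ were found by Jullien \cite{Jul69} for finite
alphabets (see also Abdulla {\em et al.} \cite{ABJ98}), and by Kabil and
Pouzet \cite{KP92} in general. We know of three earlier routes to the
general result.

Finkel and Goubault-Larrecq \cite{FG09,FG20} put topologies on words and
multisets, show that they are Noetherian, compute their sobrifications,
and check that they agree with the Alexandroff topologies. Kabil and
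Pouzet work in the monoid of ideals. On this route, of which Pakhomov
and Sold\`a \cite{PS25} give a recent abstract version, one factors
ideals into primes and then has to classify the primes.
Goubault-Larrecq {\em et al.} \cite[Theorem~4.11]{GHKKS} express by
products the set of words that avoid a given word, and then show, by a
recursion on pairs of products, that finite unions of products are
stable under intersection.

The proof below needs no auxiliary topology, no classification of
primes, and no formula for complements or intersections. Those tools do
yield more than the theorem, for instance general Noetherian spaces and
algorithms for Boolean operations, and we do not recover these extras.

The nearest precedent for our argument concerns finite alphabets. There
it is folklore that the left quotients \cite{Brz64} of a subword-closed
language shrink, so that its minimal automaton has no cycles except
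loops. Goubault-Larrecq and Schmitz \cite{GS16} likewise obtain
expressions from automata, for trees over a finite signature. Over an
infinite alphabet, the expansion of a language along its first letter
has infinitely many terms. The rectangles make it finite, after which
Arden's rule \cite{Ard61} applies. We have not found this step in the
literature.

The other ingredients are known. We prove them too, so that the whole
cost of the theorem is visible. Section~\ref{sec:prelim} contains
Nash-Williams' proof of Higman's Lemma. Section~\ref{sec:least} follows
the usual treatment of ideals \cite{BFM14,GHKKS}.
Section~\ref{sec:concrete} contains the new argument, and treats
multisets as images of words, as in \cite{FG20,GHKKS}.
Section~\ref{sec:types} deals with inclusion, using the usual case
analysis for words \cite{GHKKS,GHL22}, and assembles the theorem.

\section{Preliminaries}
\label{sec:prelim}

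Let $X$ be quasi-ordered by $\leq$, and put $\dc x = \{y \mid y \leq x\}$
and $\uc x = \{y \mid x \leq y\}$. We say {\em closed} for
downward-closed. These are the closed sets of $X_a$, the set $X$ with its
Alexandroff topology. An {\em ideal} is a non-empty closed set $C$ that
is directed: any two of its elements have an upper bound in $C$.

A closed set is {\em irreducible} if it is non-empty and is not the union
of two closed proper subsets. The {\em sobrification} $\Sob(X_a)$ is the
set of irreducible closed sets, ordered by inclusion. It carries the
{\em upper topology}, whose closed sets are the intersections of downward
closures of finite subsets of $\Sob(X_a)$. A space is {\em Noetherian} if
it has no infinite strictly descending chain of closed sets.

An infinite sequence $(x_n)$ is {\em bad} if $x_i \leq x_j$ for no
$i<j$. The set $X$ is a {\em wqo} if it has no bad sequence, or
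equivalently if every infinite sequence has an infinite ascending
subsequence. Hence finite sums, finite products (extract one component
at a time) and monotone images of wqos are wqos.

In a wqo we may argue by induction on closed sets, ordered by inclusion.
Indeed, a chain $F_0 \supsetneq F_1 \supsetneq \cdots$ would give a bad
sequence, by picking $x_n \in F_n \setminus F_{n+1}$.

For words $u, v \in X^*$, let $u \leq v$ if $u$ is obtained from $v$ by
erasing some letters and replacing the others by smaller or equal ones.
The set $X^\circledast$ of finite multisets is quasi-ordered in the same
way.

\begin{lemma}[Higman \cite{Hig52}]
  \label{lem:higman}
  If $X$ is a wqo, so is $X^*$.
\end{lemma}
\begin{proof}[Proof {\rm(Nash-Williams \cite{NW63})}]
  Otherwise build a bad sequence $(w_n)$, taking each $w_n$ of least
  length such that $w_0, \ldots, w_n$ begins a bad sequence. No $w_n$ is
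  empty, so write $w_n = x_n v_n$ with $x_n \in X$, and extract
  $x_{n_0} \leq x_{n_1} \leq \cdots$. The sequence
  $w_0, \ldots, w_{n_0-1}, v_{n_0}, v_{n_1}, \ldots$ is bad, because
  $w_i \leq v_{n_k}$ implies $w_i \leq w_{n_k}$, and
  $v_{n_j} \leq v_{n_k}$ with $j<k$ implies $w_{n_j} \leq w_{n_k}$. This
  contradicts the choice of $w_{n_0}$.
\end{proof}

\section{The Least Completion of a Wqo}
\label{sec:least}

\begin{lemma}
  \label{lem:ideals}
  Let $X$ be a wqo.
  \begin{enumerate}
  \item[(a)] An ideal included in a finite union of closed sets is
    included in one of them. So an ideal equal to such a union is equal
    to one of them.
  \item[(b)] The elements of $\Sob(X_a)$ are the ideals of $X$.
  \item[(c)] Every closed set is a finite union of ideals.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If an ideal $C$ is included in none of the closed sets
  $F_1, \ldots, F_n$, pick $x_i \in C \setminus F_i$. An upper bound of
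  these points in $C$ lies in no $F_i$. This proves (a), and that ideals
  are irreducible.

  A non-empty closed set $F$ that is not an ideal has two elements $x,y$
  with no upper bound in $F$. Then
  $F = (F \setminus \uc x) \cup (F \setminus \uc y)$ is the union of two
  closed proper subsets. This completes (b), and gives (c) by induction
  on $F$.
\end{proof}

\paragraph{\em Domains of limits.}
The following notion of \cite{FG09} is adapted from Geeraerts {\em et
al.} \cite{GRvB06}.

\begin{definition}[WADL]
  A {\em weak adequate domain of limits} on $X$ consists of a set
  $\Lambda$ disjoint from $X$ and a map $\gamma$ from $\Lambda \cup X$ to
  closed subsets of $X$, such that $\gamma(x) = \dc x$ for $x \in X$ and
  every closed set is a finite union of values of $\gamma$. It is
  quasi-ordered by $z \preceq z'$ iff $\gamma(z) \subseteq \gamma(z')$.
\end{definition}

Up to the naming of its elements, a WADL is thus the image of $\gamma$,
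and WADLs are compared through their images.

\begin{theorem}[{\cite[Theorem~3.4]{FG09}}]
  \label{thm:least}
  A family $Y$ of closed subsets of a wqo $X$ is the image of a WADL iff
  it contains all ideals. Hence $\Sob(X_a)$, the set of ideals, is the
  least WADL on $X$.
\end{theorem}
\begin{proof}
  In a WADL each ideal is a finite union of values of $\gamma$, so it is
  one of them by Lemma~\ref{lem:ideals}(a). Conversely, let $\Lambda$ be
  a copy of $Y \setminus \{\dc x \mid x \in X\}$, let $\gamma$ send each
  element of $\Lambda$ to the set it stands for, and use
  Lemma~\ref{lem:ideals}(c).
\end{proof}

\paragraph{\em The topology.}
For $F$ closed in $X$, let $\Box F$ be the set of ideals included in $F$.

\begin{proposition}
  \label{prop:noeth}
  If $X$ is a wqo, the closed subsets of $\Sob(X_a)$ are the sets
  $\Box F$, and $\Sob(X_a)$ is Noetherian.
\end{proposition}
\begin{proof}
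  By Lemma~\ref{lem:ideals}(a), the downward closure of
  $\{C_1, \ldots, C_n\}$ is $\Box(C_1 \cup \cdots \cup C_n)$. By (c),
  every $\Box F$ has this form. Since
  $\bigcap_i \Box F_i = \Box \bigcap_i F_i$, there are no other closed
  sets. As $F$ is the union of the members of $\Box F$, a strictly
  descending chain of sets $\Box F$ gives one of closed subsets of $X$,
  so it is finite.
\end{proof}

\section{Some Concrete Ideals}
\label{sec:concrete}

\paragraph{\em Numbers, finite sets, sums, tuples.}
Let $\nat_\omega$ be $\nat$ with a top element $\omega$ added.

\begin{proposition}
  \label{prop:easy}
  The ideals of $\nat$ are the sets $\dc n$ and $\nat$ itself. Those of a
  finite quasi-ordered set are the sets $\dc a$. Those of
  $X_1 + \cdots + X_k$ are the ideals of the summands. Those of
  $X_1 \times \cdots \times X_k$ are the sets
  $C_1 \times \cdots \times C_k$ with $C_i$ an ideal of $X_i$, and
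  inclusion between them is componentwise.
\end{proposition}
\begin{proof}
  A finite ideal has a greatest element, and the only infinite closed
  subset of $\nat$ is $\nat$. Elements of different summands have no
  common upper bound.

  A Cartesian product of ideals is clearly an ideal. Conversely, the
  projections $C_i$ of an ideal $C$ are ideals. Given $x_i \in C_i$ for
  each $i$, choose $k$ tuples in $C$, the $i$th having $x_i$ in position
  $i$. An upper bound of them in $C$ is above $(x_1, \ldots, x_k)$. So
  $C = C_1 \times \cdots \times C_k$. Inclusion is componentwise because
  ideals are non-empty.
\end{proof}

\paragraph{\em Words.}
From now on $X$ is a wqo. We use the same notation for an expression and
for the set it denotes.

\begin{definition}[Product]
  An {\em atom} is either $C^? = C \cup \{\epsilon\}$, where $C$ is an
  ideal of $X$, or $A^* = (\bigcup A)^*$, where $A$ is a non-empty finite
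  set of ideals of $X$. A {\em product} is a finite concatenation of
  atoms. The empty product $\epsilon$ denotes $\{\epsilon\}$, and $A^*$
  stands for it when $A$ is empty.
\end{definition}

\begin{proposition}
  \label{prop:words}
  The ideals of $X^*$ are the products.
\end{proposition}
\begin{proof}
  Atoms and $\{\epsilon\}$ are ideals. So is the concatenation of two
  ideals, since concatenation is monotone and every word below $uv$ is
  $u'v'$ for some $u' \leq u$, $v' \leq v$. Hence products are ideals.

  Conversely, let $L$ be an ideal of $X^*$. By Lemma~\ref{lem:higman} and
  induction, we may assume that all ideals strictly included in $L$ are
  products. The set $\{(x,w) \mid xw \in L\}$ is closed in the wqo
  $X \times X^*$. By Lemma~\ref{lem:ideals}(c) and
  Proposition~\ref{prop:easy}, it is a finite union of rectangles
  $C_i \times L_i$, where $C_i$ and $L_i$ are ideals. Thus
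  \[
    L = \{\epsilon\} \cup C_1 L_1 \cup \cdots \cup C_n L_n .
  \]
  Erasing the first letter shows that $L_i \subseteq L$ for each $i$. Put
  $A = \{C_i \mid L_i = L\}$ and
  $B = \{\epsilon\} \cup \bigcup_{L_i \neq L} C_i^? L_i$. Then
  \[
    L = \bigl(\textstyle\bigcup A\bigr) L \cup B,
    \qquad\text{and therefore}\qquad L = A^* B .
  \]
  This is Arden's rule: $A^*B \subseteq L$ by iterating the equation, and
  $L \subseteq A^*B$ by induction on the length of words.

  So $L$ is the union of $A^*$ and of the sets $A^* C_i^? L_i$ with
  $L_i \subsetneq L$. These are products, and $L$ is one of them by
  Lemma~\ref{lem:ideals}(a).
\end{proof}

For example, let $L \subseteq \nat^*$ consist of the words with at most
one letter greater than $3$. The rectangles are $\dc 3 \times L$ and
$\nat \times (\dc 3)^*$, and the proof returns
$L = (\dc 3)^*\, \nat^?\, (\dc 3)^*$.

\paragraph{\em Multisets.}
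For sets $M, M'$ of multisets, let
$M \odot M' = \{m \uplus m' \mid m \in M,\ m' \in M'\}$.

\begin{definition}[$\circledast$-Product]
  A {\em $\circledast$-product} is an expression
  $A^\circledast \odot C_1^? \odot \cdots \odot C_n^?$, where $A$ is a
  finite, possibly empty, set of ideals of $X$, $n \geq 0$, and each
  $C_i$ is an ideal of $X$. Here $A^\circledast$ denotes the multisets
  over $\bigcup A$, and $C^?$ the multisets over $C$ of size at most one.
\end{definition}

\begin{proposition}
  \label{prop:multisets}
  $X^\circledast$ is a wqo, and its ideals are the
  $\circledast$-products.
\end{proposition}
\begin{proof}
  The map $\pi : X^* \to X^\circledast$ that forgets the order of letters
  is monotone and onto, so $X^\circledast$ is a wqo. Every multiset below
  $\pi(w)$ is $\pi(u)$ for some $u \leq w$, so $\pi$ maps ideals to
  ideals. The images of products are exactly the $\circledast$-products,
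  as one sees by merging all starred atoms into one.

  Conversely, let $M$ be an ideal of $X^\circledast$. The closed set
  $\pi^{-1}(M)$ is a finite union of products $P_i$. Then
  $M = \bigcup_i \pi(P_i)$, so $M = \pi(P_i)$ for some $i$.
\end{proof}

\section{Inclusion, and the Hierarchy of Data Types}
\label{sec:types}

It remains to check that the syntactic orderings of
\cite[Definitions~5.1 and~5.2]{FG09} describe inclusion.

\begin{definition}[Ordering products]
  \label{def:ordwords}
  On atoms, $C^? \sqsubseteq C'^?$ iff $C \subseteq C'$;
  $C^? \sqsubseteq A'^*$ iff $C$ is included in a member of $A'$;
  $A^* \sqsubseteq A'^*$ iff each member of $A$ is included in a member
  of $A'$; and $A^* \sqsubseteq C'^?$ never holds. On products,
  $\epsilon \sqsubseteq P'$ always holds, $eP \sqsubseteq \epsilon$ never
  does, and $eP \sqsubseteq e'P'$, for atoms $e, e'$, iff one of the
  following holds:
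  \begin{enumerate}
  \item[(1)] $e \not\sqsubseteq e'$, and $eP \sqsubseteq P'$;
  \item[(2)] $e = C^? \sqsubseteq e' = C'^?$, and $P \sqsubseteq P'$;
  \item[(3)] $e \sqsubseteq e' = A'^*$, and $P \sqsubseteq e'P'$.
  \end{enumerate}
\end{definition}

\begin{proposition}
  \label{prop:inclwords}
  On products, $\sqsubseteq$ is inclusion.
\end{proposition}
\begin{proof}
  For atoms, use Lemma~\ref{lem:ideals}(a) and the fact that a starred
  atom contains words of length two. The cases involving $\epsilon$ are
  clear. Given $e$ and $e'$, exactly one of the three conditions on
  $e, e'$ holds. By induction on the number of atoms, it suffices to show
  that $eP \subseteq e'P'$ is then equivalent to $eP \subseteq P'$, to
  $P \subseteq P'$, or to $P \subseteq e'P'$, respectively. Each of these
  implies $eP \subseteq e'P'$, the last because $ee' \subseteq e'$.
  Conversely, assume $eP \subseteq e'P'$.

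  (1) Pick $u \in e \setminus e'$, and let $w \in eP$. If $e$ is starred,
  then $uw \in eP \subseteq e'P'$. Since $e'$ is closed, the prefix of
  $uw$ matched by $e'$ is shorter than $u$. So $w$ is a suffix of a word
  of $P'$, and $w \in P'$. If $e = C^?$, then $u$ is a letter. Since $C$
  is directed, $w \leq yv$ for some $v \in P$ and some $y \in C$ above
  $u$. As $y \notin e'$, the prefix of $yv$ matched by $e'$ is empty. So
  $yv \in P'$, and again $w \in P'$.

  (2) Pick $x \in C$. For $v \in P$ we have $xv \in C'^? P'$, so $v$ or
  $xv$ is in $P'$. In both cases $v \in P'$.

  (3) We have $P \subseteq eP \subseteq e'P'$.
\end{proof}

\begin{definition}[Ordering $\circledast$-products]
  \label{def:ordmulti}
  Let $P = A^\circledast \odot C_1^? \odot \cdots \odot C_m^?$ and
  $P' = A'^\circledast \odot {C'_1}^? \odot \cdots \odot {C'_n}^?$. Let
  $I$ be the set of indices $i$ such that $C_i$ is included in no member
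  of $A'$. Then $P \sqsubseteq P'$ iff (1) each member of $A$ is included
  in a member of $A'$, and (2) some injection
  $r : I \to \{1, \ldots, n\}$ satisfies $C_i \subseteq C'_{r(i)}$ for
  all $i \in I$.
\end{definition}

\begin{proposition}
  \label{prop:inclmulti}
  On $\circledast$-products, $\sqsubseteq$ is inclusion.
\end{proposition}
\begin{proof}
  A multiset is in $P'$ iff its occurrences outside $\bigcup A'$ can be
  placed in distinct factors ${C'_j}^?$. If $P \sqsubseteq P'$, then in a
  multiset of $P$ those occurrences come from distinct factors $C_i^?$
  with $i \in I$, and $r$ places them.

  Conversely, assume $P \subseteq P'$. For each ideal $C$ occurring in
  $P$, Lemma~\ref{lem:ideals}(a) gives a point $x_C \in C$ outside all
  the ideals that occur in $P'$ and do not include $C$. Thus
  $x_C \in C'$ iff $C \subseteq C'$, for every $C'$ occurring in $P'$.
  Form the multiset consisting of $x_{C_1}, \ldots, x_{C_m}$ and of $n+1$
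  copies of $x_C$ for each $C \in A$. It is in $P$, hence in $P'$. At
  most $n$ of its occurrences lie outside $\bigcup A'$, which gives (1).
  The occurrences $x_{C_i}$ with $i \in I$ do lie outside $\bigcup A'$,
  and their placement gives (2).
\end{proof}

The {\em data types} of \cite{FG09} are generated by
\[
  D ::= \nat \;\mid\; A_\leq \;\mid\; D_1 \times \cdots \times D_k
  \;\mid\; D_1 + \cdots + D_k \;\mid\; D^* \;\mid\; D^\circledast ,
\]
where $A_\leq$ ranges over finite quasi-ordered sets. Write $\equiv$ for
$\sqsubseteq \cap \sqsupseteq$.

\begin{theorem}[{\cite[Theorem~5.3]{FG09}}]
  \label{thm:main}
  For every data type $D$, the space $\Sob(D_a)$ is Noetherian, and it is
  given by the following rules.
  \begin{itemize}
  \item $\Sob(\nat_a) = \nat_\omega$, and $\Sob((A_\leq)_a)$ is $A_\leq$,
    equivalent elements being identified.
  \item $\Sob((D_1 \times \cdots \times D_k)_a) =
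    \Sob((D_1)_a) \times \cdots \times \Sob((D_k)_a)$.
  \item $\Sob((D_1 + \cdots + D_k)_a) =
    \Sob((D_1)_a) + \cdots + \Sob((D_k)_a)$.
  \item $\Sob((D^*)_a)$ and $\Sob((D^\circledast)_a)$ consist of the
    products and of the $\circledast$-products over $D$ respectively,
    taken modulo $\equiv$ and ordered by $\sqsubseteq$.
  \end{itemize}
  Inclusion and equality in $\Sob(D_a)$ are decidable in polynomial time,
  and in particular in the polynomial hierarchy.
\end{theorem}
\begin{proof}
  Every data type is a wqo, by induction on $D$, using
  Lemma~\ref{lem:higman} and Proposition~\ref{prop:multisets}. So
  $\Sob(D_a)$ is the set of ideals of $D$ (Lemma~\ref{lem:ideals}) and is
  Noetherian (Proposition~\ref{prop:noeth}). The rules are
  Propositions~\ref{prop:easy}, \ref{prop:words}
  and~\ref{prop:multisets}, with the orderings given by
  Propositions~\ref{prop:inclwords} and~\ref{prop:inclmulti}.

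  These are order isomorphisms, hence homeomorphisms for the upper
  topologies. The second and third rules also hold for the product and
  sum topologies. In a product, each $\Box F$ is a finite union of closed
  sets $\Box C_1 \times \cdots \times \Box C_k$, and the subbasic closed
  sets of the product topology are the sets
  $\Box(D_1 \times \cdots \times F_i \times \cdots \times D_k)$. In a
  sum, $\Box(F_1 + \cdots + F_k) = \Box F_1 + \cdots + \Box F_k$.

  The rules represent each ideal by a finite nested expression. Given two
  expressions of total size $N$, tabulate inclusion for the $O(N^2)$
  pairs of subexpressions that denote ideals of the same type, innermost
  first. Each entry is computed from earlier ones in polynomial time.
  This is clear for $\nat$, $A_\leq$, tuples and sums. For words, the
  leading atoms determine which clause of Definition~\ref{def:ordwords}
  applies, and each clause removes at least one atom. For multisets,
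  condition (1) of Definition~\ref{def:ordmulti} and the set $I$ are read
  off the table. Condition (2) asks for a matching covering $I$ in a
  bipartite graph, and a maximum matching can be found in polynomial time
  \cite{HK73}. Equality amounts to two inclusions.
\end{proof}

The bound stated in \cite{FG09} is the polynomial hierarchy. The sharper
one only replaces a guess of $r$ by a standard algorithm, and we do not
claim it as new (compare \cite{FG20}).

\section{Conclusion and Perspectives}

Theorems~\ref{thm:least} and~\ref{thm:main} come from the same fact, that
closed sets are finite unions of ideals. Applied to $X$, it gives the
least domain of limits. Applied to $X \times X^*$, it gives the equation
from which the ideals of words, and then of multisets, are read off.

The equation is not specific to words. Terms over a finite signature form
a wqo under homeomorphic embedding \cite{Kru60}. If $L$ is a closed set
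of terms and $f$ is a symbol, then
$\{(t_1, \ldots, t_k) \mid f(t_1, \ldots, t_k) \in L\}$ is a finite union
of boxes whose sides are ideals included in $L$. So $L$ again satisfies
one equation, whose coefficients are strictly smaller ideals. This
suggests a similar treatment of the tree expressions of
\cite{FG09,FG20,GS16}, which we have not carried out here.

\end{document}
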